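\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\push}{\texttt{Push}}

\title{Rumor Spreading in Edge-Markovian Graphs\\ at All Birth and Death Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an edge-Markovian graph on $n$ nodes, at each step every absent edge is born with probability $p$ and every present edge dies with probability $q$. Clementi et al.\ proved that the \push{} protocol informs all nodes of such a graph in $O(\log n)$ rounds, from any initial graph, provided that $p\ge 1/n$ and $q=\Omega(1)$.

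We remove both hypotheses. For all $p>0$ and all $q$, the completion time from the worst initial graph is, with high probability,
\[
\Theta\left(\log n+\frac{\log n}{np}+\frac1{p+q}\log\Big(1+(p+q)\sqrt{\tfrac{\log n}{p}}\Big)\right).
\]
When the initial graph is stationary we determine the completion time up to a factor $1+o(1)$, again for all $p>0$ and all $q$. The leading constants previously known for static random graphs and for independent snapshots are special cases. Both results come from an exposure of the protocol under which the edges of the network remain independent.
\end{abstract}

\section{Introduction}

\subsection{Context and Objective}

In the \push{} protocol one source node initially holds a rumor, and in each round every informed node calls a uniformly random neighbor and informs it. The \emph{completion time} $T$ is the number of rounds needed to inform all $n$ nodes. On static random graphs it is known to first order. We have $T\sim\log_2n+\log n$ on the complete graph~\cite{FG,Pi} and on Erd\H{o}s--R\'enyi graphs of average degree $\omega(\log n)$~\cite{FHP}.\footnote{Logarithms are natural unless a base is shown. An event holds \emph{with high probability} (w.h.p.) if it fails with probability $n^{-\Omega(1)}$, and \emph{asymptotically almost surely} (a.a.s.) if it fails with probability $o(1)$. We write $o_P(1)$ for a quantity tending to $0$ in probability, and $T\sim t$ for $T=(1+o_P(1))t$.} For average degree $c\log n$ with $c>1$, Panagiotou, P\'erez-Gim\'enez, Sauerwald and Sun~\cite{PPSS} showed that $T\sim\log_2 n+c\log(\frac c{c-1})\log n$.

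Less is known when the network changes during the execution. A basic model is the \emph{edge-Markovian} graph~\cite{CMMPS}, whose edges are independent two-state Markov chains with birth probability $p$ and death probability $q$. The main theorem of Clementi et al.~\cite{C+} states that $T=O(\log n)$ w.h.p., from any initial graph, if $p\ge1/n$ and $q=\Omega(1)$. They also prove the bound $O(\log n/\min\{1,np\})$ for independent snapshots, that is, for $p+q=1$. For $p=\Theta(1/n)$ and $q=o(1)$ they sketch a logarithmic bound, working with the stationary graph. Logarithmic bounds for unbalanced rates are also reported by Epasto, Isopi and Panconesi~\cite{EIP}.

Later work has stayed close to independent snapshots. For $p=a/n$ with $a$ constant and $q=1-p$, Doerr and Kostrygin~\cite{DK} proved that
\[
\Ex T=\log_{2-e^{-a}}n+\frac{\log n}{1-e^{-a}}+O(1),
\]
and Daknama~\cite{Da} obtained the analogous results for two related protocols. Bonasorte~\cite{Bo} transferred upper bounds from independent snapshots to a class of chains in which $|1-p-q|$ is polynomially small. To our knowledge, the order of $T$ was not known for general $p$ and $q$, and no leading constant was known between the static and the independent case. We address both questions.

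\subsection{Framework}

The parameters $p\in(0,1]$ and $q\in[0,1]$ may depend on $n$ in any way. Throughout the paper we write
\[
r=p+q,\qquad \pi=p/r,\qquad a=np,\qquad d=n\pi .
\]
Thus $\pi$ is the stationary edge probability, $d$ is essentially the stationary average degree, and $a$ is the rate at which an isolated node acquires edges. Note that $a=rd\le2d$. The initial graph is either \emph{arbitrary} or \emph{stationary}, the latter meaning that it is a $G_{n,\pi}$ independent of the source.

\paragraph{Remark.}
The obstacle pointed out in~\cite{C+} is that a call carries information on the degree of the caller, and so makes its edges dependent. When $q$ is small these dependencies last for a long time. We avoid them by revealing \emph{more}. Each node chooses its neighbor through a race of exponential clocks, and we reveal the winning time together with the winner. Given this information the edges are exactly independent, at all times.

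\subsection{Our results}

For arbitrary initial graphs we prove that $T=O(W)$ w.h.p., where
\begin{equation}\label{eq:W}
W=\log n+\frac{\log n}{np}+\frac1{p+q}\log\Big(1+(p+q)\sqrt{\tfrac{\log n}{p}}\Big),
\end{equation}
and that for every $p$ and $q$ some initial graph forces $T=\Omega(W)$ w.h.p.\ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). This contains the main theorem of~\cite{C+} and shows how far its hypotheses are needed. For instance, if $1/n\le p\le n^{-\Omega(1)}$, the worst-case time is logarithmic if and only if $q=\Omega(1)$. If $p=1/n$ and $q=0$, it is $\Theta(\sqrt{n\log n})$.

For a stationary initial graph we find the leading constant (Theorem~\ref{thm:sharp}). Every sequence of parameters has a subsequence in one of the following three regimes.
\begin{itemize}
\item[(A)] If $d\to\infty$, then $T\sim\log_2n+\tau$, where $\tau$ solves
\[
\frac{a\tau}{1+a}+\frac d{(1+a)^2}\big(1-e^{-(1+a)\tau/d}\big)=\log n+\xi_n
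\]
and $\xi_n$ is asymptotically a Gumbel variable. The term $\xi_n$ can be dropped outside the window where $a\to0$ and $d=\log n+O(1)$.
\item[(B)] If $d$ is bounded and $a\to0$, then $T\sim\max\{1,2-d\}\cdot(\log n)/a$.
\item[(C)] If $a$ and $q$ tend to positive constants, then $T\sim(1/\alpha+1/\beta)\log n$, where $\alpha$ and $\beta$ are given by an explicit Markov chain (Definition~\ref{def:ab}).
\end{itemize}
In particular, \push{} is asymptotically as fast as on the complete graph whenever $np\to\infty$, whatever $q$ is. If $a$ is constant and $1/\log n\ll q\ll1$, then $T\sim\log_2n+(1+1/a)\log n$. Letting $a\to0$ in (A) gives the constants of~\cite{FHP,PPSS}, and $q\to1$ in (C) gives the constant of~\cite{DK}, whose error term is finer than ours.

Some ingredients have earlier counterparts. The cutoff and the degree count of Section~\ref{sec:worst} play the roles of the virtual nodes and the bounded-degree states of~\cite{C+}. Lemma~\ref{lem:sellke} adapts Sellke's construction of epidemics~\cite{Se} to \push. The growth phase follows the renewal approach to general branching processes~\cite{Ja}. Epidemics on dynamic Erd\H{o}s--R\'enyi graphs, in which the edges of a node do not compete for its calls, are studied in~\cite{HR}.

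\paragraph{Structure of the paper.}
Section~\ref{sec:pre} describes the exposure process. Section~\ref{sec:worst} treats arbitrary initial graphs and Section~\ref{sec:stat} stationary ones. Section~\ref{sec:conc} lists what remains open. Two computations about a single node are carried out in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:pre}

In round $t\ge1$ the graph first moves from $G_{t-1}$ to $G_t$, and then the nodes of $I_{t-1}$ make their calls in $G_t$. Here $I_t$ is the informed set after round $t$, and $N_t=|I_t|$. Let $X_t(uv)$ be the indicator that the pair $uv$ is an edge of $G_t$.

Give every ordered pair $(u,v)$ an independent $\mathrm{Exp}(1)$ \emph{clock} $\omega_t(u,v)$ for each round $t$, and let
\[
\theta_t(u)=\min\{\omega_t(u,v):X_t(uv)=1\},\qquad \min\emptyset=\infty .
\]
Node $u$ \emph{picks} the neighbor attaining the minimum, which is uniformly distributed, and we say that this pair \emph{wins} at $u$. Picks are defined for all nodes, and the picks of informed nodes are the calls of the protocol. Hence discarding calls can only make the informed sets smaller. The \emph{data} of a pair are its trajectory $(X_t)_t$ and its clocks in both directions. For a fixed or stationary initial graph, different pairs have independent data.

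We expose the calls of a round one at a time, in a fixed order, revealing $\theta_t(u)$ and the node called, if any. A node counts as informed as soon as it is called, and it starts calling in the next round. In Section~\ref{sec:worst} we also use a \emph{cutoff} $z$: if $\theta_t(u)>z$, we reveal only this fact and discard the call. The \emph{value} of a call is $\theta_t(u)$, or $z$ if it is discarded in this way. A call by $u$ that is not discarded is a \emph{hit} for the pair it uses. Every exposed call by $u$ is a \emph{miss} for all pairs at $u$ that it does not hit. The \emph{history} is everything revealed so far.

\begin{lemma}[Independence]\label{lem:ind}
Given the history at any stage, the data of different pairs are independent. The law of the trajectory of a pair is its original law, reweighted by a factor $e^{-\theta X_t}$ for each miss of value $\theta$ in round $t$ and by a factor $X_t$ for each hit in round $t$. The clocks of calls not yet exposed keep their original law and are independent of everything else.
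\end{lemma}

\begin{proof}
The history determines which call is exposed next. The outcome ``$u$ calls $v$ in round $t$ with value $\theta$'' says that $X_t(uv)=1$ and $\omega_t(u,v)=\theta$, and that for each $w\ne v$ either $X_t(uw)=0$ or $\omega_t(u,w)>\theta$. For a discarded call or an isolated caller, only conditions of the last kind occur. Each condition involves a single pair, so conditioning preserves the product form. Integrating out the clocks gives the stated factors, with the convention $\infty\cdot0=0$.
\end{proof}

It follows that the conditional probability $x$ that a given pair is currently an edge evolves by three rules:
\begin{equation}\label{eq:rules}
\text{graph step: }x\mapsto p+(1-r)x,\qquad
\text{hit: }x\mapsto1,\qquad
\text{miss: }x\mapsto\frac{xe^{-\theta}}{1-x+xe^{-\theta}}\in[xe^{-\theta},x].
\end{equation}
We write $x_t(uv)$ for the probability that $X_t(uv)=1$, given the history of the first $t-1$ rounds.

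\section{Edge-Markovian graphs with an arbitrary start}\label{sec:worst}

We first bound the progress made in one round, and then turn such a bound into a bound on $T$.

\begin{lemma}[One round]\label{lem:round}
Suppose that round $t$ uses the cutoff $1/D$, where $D\ge1$. Let $I'\subseteq I_{t-1}$ be a set of nodes $u$ with $\sum_wx_t(uw)\le4D$. Given the history, each $v\notin I_{t-1}$ is informed in this round with probability at least
\[
c_0\min\Big\{1,\frac1D\sum_{u\in I'}x_t(uv)\Big\},\qquad c_0=e^{-4}/4 .
\]
\end{lemma}

\begin{proof}
Say that $u$ \emph{offers} to $w$ if $X_t(uw)=1$ and $\omega_t(u,w)\le1/D$. This has probability at least $x_t(uw)/(2D)$. Put $y=\frac1D\sum_{u\in I'}x_t(uv)$. By Lemma~\ref{lem:ind}, some $u\in I'$ offers to $v$ with probability at least $1-e^{-y/2}\ge\min\{1,y\}/4$. Condition on the data of the pairs at $v$ and take the first such $u$. By convexity, it makes no other offer with probability
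\[
\prod_{w\ne v}\big(1-x_t(uw)+x_t(uw)e^{-1/D}\big)\ge\prod_{w\ne v}e^{-x_t(uw)/D}\ge e^{-4},
\]
and in that case it calls $v$.
\end{proof}

\begin{lemma}[From rate to time]\label{lem:pot}
Suppose that in each of $k$ steps the number $N$ of informed nodes at most doubles, and that its conditional expected increase is at least $\rho N(n-N)/n$. Then some node is uninformed after these steps with probability at most $n^2e^{-\rho k/4}$.
\end{lemma}

\begin{proof}
Let $\Phi=(n-N)/N$ and $N'=\min\{N,n-N\}$, and suppose that $N<n$. An increase of $Z\le N'$ multiplies $\Phi$ by at most $1-Z/(2N')$, and $\Ex Z\ge\rho N'/2$. So each step multiplies $\Ex\Phi$ by at most $1-\rho/4$. Initially $\Phi\le n$, and $\Phi\ge1/n$ as long as $N<n$. Markov's inequality concludes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $c>0$ there is a constant $C$ such that, for all $p\in(0,1]$ and $q\in[0,1]$, every initial graph and every source, $\Pb(T>CW)\le n^{-c}$, where $W$ is given by~\eqref{eq:W}.
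\end{theorem}

\begin{proof}
\underline{Case $r\le1$.} Let $t_0=\lceil KW\rceil$ for a large constant $K\ge2$, and put
\[
m=\min\{t_0,1/r\}\ge1,\qquad D=m+d+n(1-r)^{t_0}.
\]
Discard the calls of the first $t_0$ rounds without revealing them, and use the cutoff $1/D$ in the next $t_0$ rounds. Fix $t\in(t_0,2t_0]$ and write $I=I_{t-1}$.

A graph step multiplies $x-\pi$ by $1-r$, so~\eqref{eq:rules} gives, for every pair $e$,
\begin{equation}\label{eq:xup}
x_t(e)\le\pi+(1-r)^t+\sum_{s<t:\ e\text{ is hit in round }s}(1-r)^{t-s}.
\end{equation}
Each earlier round has at most $|I|$ hits, each hit pair has two endpoints, and $\sum_{t_0<s<t}(1-r)^{t-s}\le m$. Hence $\sum_{u\in I}\sum_wx_t(uw)\le2D|I|$. So, for every history, at least half of the nodes of $I$ satisfy the condition of Lemma~\ref{lem:round}.

If $u\in I$ and $v\notin I$, the pair $uv$ has had no hit, and at most one miss per round, of value at most $1/D$. Put $z=(1-r)e^{-1/D}\ge1-2/m$. Since $z^j\ge1/2$ for $0\le j\le m/4$, the rules~\eqref{eq:rules} give
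\begin{equation}\label{eq:xlow}
x_t(uv)\ge p\sum_{j=0}^{t-1}z^j\ge pm/8 .
\end{equation}
As $am\le d\le D$, Lemma~\ref{lem:round} shows that Lemma~\ref{lem:pot} applies with $k=t_0$ and $\rho=c_0am/(16D)$. It remains to check that
\begin{equation}\label{eq:three}
\frac D{amt_0}=\frac1{at_0}+\frac1{rmt_0}+\frac{(1-r)^{t_0}}{pmt_0}\le\frac5{K\log n}.
\end{equation}
The first term is at most $1/(K\log n)$. Let $y=r\sqrt{(\log n)/p}$ and $s=rt_0$. From $s\ge K\log(1+y)$ we get $e^{s/2}-1\ge Ky/2$. If $s\ge1$, then $m=1/r$, the second term is $1/t_0\le1/(K\log n)$, and the third is at most $r^2e^{-s}/p\le4/(K^2\log n)$. If $s<1$, then $m=t_0$ and $s\ge e^{s/2}-1\ge Ky/2$, so each of the last two terms is at most $1/(pt_0^2)\le4/(K^2\log n)$. This proves~\eqref{eq:three}.

\smallskip\noindent
\underline{Case $r>1$.} Now $x_t(e)\le p$ for all $t\ge1$, so with $D=1+a$ we may take $I'=I$. Group the rounds in consecutive pairs. In each pair choose one round by a fair coin, use the cutoff $1/D$ in it, and discard the other round without revealing it. Given the earlier history, the probabilities $x,x'$ that $uv$ is present in the two rounds satisfy $x'=p+(1-r)x\ge p-x$. So for each $v\notin I$ one of the two rounds has $\sum_{u\in I}x(uv)\ge p|I|/2$. Lemmas~\ref{lem:round} and~\ref{lem:pot} apply with $\rho=c_0a/(4(1+a))$, and $O(\log n+(\log n)/a)$ rounds suffice.
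\end{proof}

With a stationary start the same proof eliminates the third term of $W$. This includes the range $p=\Theta(1/n)$, $q=o(1)$ sketched in~\cite{C+}.

\begin{theorem}\label{thm:statwhp}
From a stationary start, $T=O(\log n/\min\{1,np\})$ w.h.p.\ for all $p>0$ and $q$. If $d\ge C\log n$ for a sufficiently large constant $C$, then $T=O(\log n)$ w.h.p.
\end{theorem}

\begin{proof}
For $r>1$ we have $a\ge d$, and both claims were proved above. For $r\le1$, repeat the first case with any $t_0$ and with $D=m+d$. The term $(1-r)^t$ disappears from~\eqref{eq:xup}. In place of~\eqref{eq:xlow} we have $x_t(uv)\ge\pi/8$. Indeed, this is~\eqref{eq:xlow} if $m=1/r$, while if $m=t_0$ induction on~\eqref{eq:rules} gives $x_t(uv)\ge\pi e^{-(t-t_0)/D}\ge\pi/e$. Thus $\rho=c_0d/(16D)$. Both claims follow from $D/(dt_0)\le1/t_0+\min\{1/d,1/(at_0)\}$.
\end{proof}

For an arbitrary start, all three terms are needed.

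\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for all $p\in(0,1]$ and $q\in[0,1]$, some initial graph and some source give $T\ge cW$ w.h.p.
\end{theorem}

\begin{proof}
We always have $T\ge\log_2n$. If $G_0$ is empty, the union of the first $\lfloor(\log n)/(2a)\rfloor$ snapshots is a $G_{n,p'}$ with $p'\le(\log n)/(2n)$, which has an isolated node w.h.p. So we may assume that the third term $W_3$ of~\eqref{eq:W} is at least four times the sum of the other two. Let $y=r\sqrt{(\log n)/p}$. From $(\log n)/a\le W_3\le\sqrt{(\log n)/p}$ we get $p\ge(\log n)/n^2$, hence $y\le2n$. Then $W_3\ge4\log n$ gives $r\le1/2$.

Let $G_0$ consist of a set $S$ of $\lceil n^{1/5}\rceil$ isolated nodes and a clique on the other nodes, which include the source. Put $t=\lfloor W_3/8\rfloor$. We show that w.h.p.\ some node of $S$ is picked by nobody in the first $t$ rounds.

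All pairs at a node $w\in S$ have the same law. So $w$ picks a given node in these rounds with probability at most $\min\{pt,t/(n-1)\}\le t\sqrt{p/(n-1)}\le\sqrt{(\log n)/n}$. Thus w.h.p.\ there is no pick inside $S$.

A clique edge survives all $t$ rounds with probability $(1-q)^t\ge e^{-2rt}\ge(1+y)^{-1/4}\ge(3n)^{-1/4}$. By the Chernoff bound, w.h.p.\ every clique node keeps at least $\Delta=\frac n2(1+y)^{-1/4}$ clique edges throughout. Condition on trajectories of the clique pairs for which this holds. The subsets of $S$ picked by different clique nodes are then independent. A clique node $u$ picks a given $v\in S$ with a probability $b_u$ that does not depend on $v$, and
\[
b_u\le b:=\frac{pt^2}\Delta\le\frac{\log n}{32n}\cdot\frac{(1+y)^{1/4}\log^2(1+y)}{y^2}\le\frac{\log n}{32n},
\]
because $\log(1+y)\le y/\sqrt{1+y}$. It picks two given nodes of $S$ with probability at most $b^2$, since this involves two different pairs and two different rounds.

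Let $Z$ count the nodes of $S$ that no clique node picks. Then $\Ex Z=|S|\prod_u(1-b_u)\ge n^{1/5-1/16}$. Two given nodes are both counted with probability at most $\prod_u(1-2b_u+b^2)\le(1+O(nb^2))\prod_u(1-b_u)^2$. Chebyshev's inequality gives $\Pb(Z=0)\le1/\Ex Z+O(nb^2)=n^{-\Omega(1)}$.
\end{proof}

\section{Edge-Markovian graphs with a stationary start}\label{sec:stat}

From now on $G_0$ is stationary. We show that $T$ is the sum of a \emph{growth time} $\sigma$, around which almost all nodes are informed, and a time $\tau$ needed to reach the last node. We begin by defining them.

\begin{definition}[The constants of regime (C)]\label{def:ab}
For $a_0>0$ and $q_0\in(0,1]$, consider the Markov chain
\[
Q_0=1+\Poi(a_0/q_0),\qquad Q_{j+1}=\Bin(Q_j,1-q_0)+\Poi(a_0),
\]
where the summands are independent. Put
\[
Y_1=\frac{a_0}{q_0},\qquad Y_{j+1}=a_0+(1-q_0)\frac{Q_j}{1+Q_j}Y_j,\qquad \mu_j=\Ex\frac{Y_j}{1+Q_j}.
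\]
Then $\beta=\lim_j\mu_j$, and $\alpha$ is the positive solution of $\sum_{j\ge1}\mu_je^{-\alpha j}=1$.
\end{definition}

Appendix~\ref{app} shows that $\beta$ exists and is positive. As $\mu_j\le a_0/q_0$, the solution $\alpha$ exists and is unique. For $q_0=1$ we get $\mu_j=\beta=1-e^{-a_0}$ and $e^\alpha=2-e^{-a_0}$.

\begin{definition}[The two times]\label{def:times}
Define $\sigma$ and an increasing function $\Psi$ as follows.
\[
\begin{array}{llll}
\mathrm{(A)}&d\to\infty:&\sigma=\log_2n,&\Psi(t)=\dfrac{at}{1+a}+\dfrac{d\,(1-e^{-(1+a)t/d})}{(1+a)^2};\\[3mm]
\mathrm{(B)}&a\to0,\ d\to d_0<\infty:&\sigma=(1-d_0)_+\dfrac{\log n}a,&\Psi(t)=at;\\[3mm]
\mathrm{(C)}&a\to a_0\in(0,\infty),\ q\to q_0>0:&\sigma=\dfrac{\log n}\alpha,&\Psi(t)=\beta t.
\end{array}
\]
In all regimes, let $\tau(y)=\Psi^{-1}((\log n+y)_+)$.
\end{definition}

These regimes are exhaustive up to subsequences, because $a\le2d$ and $q=a/d-p$. We use two auxiliary time scales:
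\[
L=\begin{cases}\log n&\text{if }d\ge\log^2n,\\ \log n/\min\{1,a\}&\text{otherwise,}\end{cases}
\qquad
\ell=\begin{cases}\sqrt{\log n}&\text{if }d\ge\sqrt{\log n},\\ \sqrt{\log n}/\min\{1,a\}&\text{otherwise.}\end{cases}
\]
By passing to further subsequences, we may assume that $a$ and $q$ converge in $[0,\infty]$ and that the same cases apply for all $n$. We ignore the rounding of times that tend to infinity. In regime (A),
\begin{equation}\label{eq:psi}
\max\Big\{\frac a{1+a},1-\frac td\Big\}\le\Psi'(t)=\frac{a+e^{-(1+a)t/d}}{1+a}\le1,\qquad\Psi(t)\le d+at .
\end{equation}
Hence, for fixed $y$, we have $\sigma+\tau(y)=O(L)$ and $\ell=o(\tau(y))$. The same is immediate in (B) and (C).

\subsection{The pressure on an uninformed node}

Let $X$ be the trajectory of an extra stationary edge, independent of the network. For a node $u$ and $s\le t$, define
\[
g_u(s,t)=-\log\Ex_X\exp\Big(-\sum_{j=s+1}^t\theta_j(u)X_j\Big),\qquad h_u(s,t)=1-e^{-g_u(s,t)},
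\]
where the expectation is over $X$ only. Thus $h_u(s,t)$ is the probability that this \emph{test edge}, attached to $u$ with clocks of its own, would win in some round of $(s,t]$. Both quantities depend only on the data of the pairs at $u$, and they increase with the interval and with each $\theta_j(u)$. Moreover $g_u$ is almost surely finite, $h_u\le g_u$, and $g_u\le h_u+h_u^2$ when $h_u\le1/2$. The union bound and Jensen's inequality give
\begin{equation}\label{eq:hup}
h_u(s,t)\le\pi+(t-s)p,\qquad g_u(s,t)\le\pi\sum_{j=s+1}^t\theta_j(u).
\end{equation}

Let $u_1,u_2,\dots,u_n$ be the nodes in the order in which they are informed. Let $t_i$ be the round in which $u_i$ is informed, which is almost surely finite, and let $\sF_i$ be the history at that moment. The \emph{pressure} after round $t$ is
\[
A_t=\sum_{i\le N_t}g_{u_i}(t_i,t).
\]
Within a round we update this sum call by call, and $A^{(i)}$ denotes its value at the moment when $u_i$ is informed. Thus $A^{(1)}=0$ and $A^{(N_t)}\le A_t$, and $A_t\le A^{(N_t+1)}$ if $N_t<n$. Measured in pressure instead of rounds, the process does not depend on $p$ and $q$.

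\begin{lemma}[Thresholds]\label{lem:sellke}
The variables $(n-i)(A^{(i+1)}-A^{(i)})$, $1\le i<n$, are independent and $\mathrm{Exp}(1)$. Moreover, given the history, a call informs a new node with probability at most $n$ times the expected pressure that it adds.
\end{lemma}

\begin{proof}
Consider the call of $u$ in round $t$, exposed when $k\ge1$ nodes are uninformed. The pairs joining $u$ to these nodes have been affected only by the earlier calls of $u$, all of which missed them. By Lemma~\ref{lem:ind} their trajectories are independent, each with the law of $X$ reweighted by $\exp(-\sum_j\theta_j(u)X_j)$, the sum being over those calls. Let $x$ be the probability that $X_t=1$ under this law, and put $H(\theta)=-\log(1-x+xe^{-\theta})$. By the definition of $g_u$, the call adds $H(\theta_t(u))$ to the pressure. Also, the least clock from $u$ to an uninformed neighbor exceeds $\theta$ with probability $e^{-kH(\theta)}$.

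Condition further on the least clock $\theta'$ from $u$ to an informed neighbor, which is independent of these $k$ pairs. The call can then be described by a fresh exponential variable $E$ of rate $k$: it adds $\min\{E,H(\theta')\}$ to the pressure, and it informs a new node exactly when $E<H(\theta')$. By memorylessness, the total pressure added while $k$ nodes are uninformed is exponential of rate $k$ and independent of the earlier history. The second claim follows from $\Pb(E<b)=k\,\Ex\min\{E,b\}$.
\end{proof}

So $A^{(n)}$ is distributed as the maximum of $n-1$ independent $\mathrm{Exp}(1)$ variables, and $A^{(n)}-\log n$ converges to the Gumbel law, with distribution function $\exp(-e^{-y})$. We have to find when the pressure reaches this level. Let
\[
\Lambda(t)=n\,\Ex h_u(0,t),\qquad M=L\log n,\qquad\eta=3(\log n)^4/n .
\]

\begin{lemma}[Concentration]\label{lem:conc}
The following hold for deterministic times $s\le t$.
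\begin{itemize}
\item[(i)] With probability $1-O(n^{-2})$, every node has $h_u(0,M)\le\eta$.
\item[(ii)] If $t\le M$, then $\sum_uh_u(s,t)=\Lambda(t-s)+o_P(1)$.
\item[(iii)] For a given node $u$, a.a.s.\ $nh_u(s,s+\ell)\ge(\log n)^{1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $d<\log^2n$, use the first bound in~\eqref{eq:hup} and $a\le2d$. Otherwise let $z=8(\log n)/d$. Then $\Pb(\theta_j(u)>z)=(1-\pi(1-e^{-z}))^{n-1}\le n^{-4}$. Take a union bound over $u$ and $j\le M=\log^2n$, and use the second bound in~\eqref{eq:hup}.

(ii) Write $h_u=h_u(s,t)$, and let $h_{u|w}$ be its conditional expectation given the data of $uw$. As $h_u$ and $h_w$ share only these data, $\Cov(h_u,h_w)=\Cov(h_{u|w},h_{w|u})$, which is at most $\Var\,h_{u|w}$ by symmetry. By orthogonality, $\sum_w\Var\,h_{u|w}\le\Var\,h_u$. So the sum has variance at most $2n\Ex h_u^2$, which is $o(1)$ by (i).

(iii) Let $c=(\log n)^{-1/8}$ and $\kappa=c/(1+d)$, so that $\Pb(\theta_j(u)<\kappa)\le d\kappa\le c$. With probability at least $1-2c$, the set $J$ of rounds in $(s,s+\ell]$ with $\theta_j(u)\ge\kappa$ has size at least $\ell/2$. Fix such a set $J$ and put $S=\kappa\sum_{j\in J}X_j$. By the Cauchy--Schwarz inequality,
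\[
h:=h_u(s,s+\ell)\ge\Ex\frac S{1+S}\ge\frac{(\Ex S)^2}{\Ex S+\Ex S^2}.
\]
For $k\ge1$ we have $\Pb(X_{j+k}=1\mid X_j=1)\le2\pi+(1-r)_+^k$. Hence $\Ex S^2\le2\Ex S\,(\Ex S+\kappa m)$, where $m=\min\{\ell,2/r\}$. Since $n\Ex S\ge\kappa d\ell/2$, the choice of $\ell$ gives
\[
\frac1{nh}\le\frac2n+\frac{2(1+d)}{cd\ell}+4\min\Big\{\frac1d,\frac2{a\ell}\Big\}=O\big((\log n)^{-3/8}\big).\qedhere
\]
\end{proof}

The next two lemmas concern a single node and are proved in Appendix~\ref{app}.

\begin{lemma}[Mean pressure]\label{lem:mean}
For fixed $y\in\mathbb R$ and $\varepsilon\in(0,1)$,
\[
\Lambda((1-\varepsilon)\tau(y))\le\log n+y+o(1),\qquad\Lambda((1+\varepsilon)\tau(y))\ge\log n+y-o(1).
\]
\end{lemma}

A node that has just been informed has an edge to its caller. We model it by a \emph{newcomer}: a node with one pair that is present at time $0$ and $n-2$ stationary pairs, all independent. Let $g^\circ(j)$ and $h^\circ(j)$ be its values of $g(0,j)$ and $h(0,j)$.

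\begin{lemma}[One generation]\label{lem:gen}
Fix $\varepsilon>0$. Let $\gamma$ be $(\log2)/(1+\varepsilon)$ in (A), $a/((1-d_0)_++\varepsilon)$ in (B), and $\alpha/(1+\varepsilon)$ in (C). There are constants $K,B,\delta>0$ and integers $0=j_0<j_1<\dots<j_K$ such that, for large $n$,
\[
\sum_{k=1}^K\nu_ke^{-\gamma j_k}\ge1+\delta,\qquad\text{where }\ \nu_k=\Ex\min\big\{B,\ n(g^\circ(j_k)-g^\circ(j_{k-1}))\big\}.
\]
Here $j_k=k$ in (A) and (C), and $j_K=O(1/a)$ in (B). In (C), moreover, $n\Ex g^\circ(j)\to\mu_1+\dots+\mu_j$ for every fixed $j$.
\end{lemma}

\subsection{The growth phase}

\begin{lemma}[Almost all nodes are informed soon after $\sigma$]\label{lem:fast}
Fix $\varepsilon>0$ and $y$. A.a.s.\ at most $n/\log^5n$ nodes are uninformed at time $t_+=(1+\varepsilon)\sigma+2\varepsilon\tau(y)$.
\end{lemma}

\begin{proof}
Take the parameters of Lemma~\ref{lem:gen} and a small constant $\zeta>0$. The constants implied by $O(\zeta)$ below do not depend on $\zeta$. Put
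\[
Z_{i,k}=\min\big\{B,\ n\big(g_{u_i}(t_i,t_i+j_k)-g_{u_i}(t_i,t_i+j_{k-1})\big)\big\}.
\]

\noindent\emph{Step 1: means.} Let $2\le i\le\zeta n$ and condition on $\sF_i$. By Lemma~\ref{lem:ind}, the pairs at $u_i$ are independent and the clocks of $u_i$ are unconditioned. The pair to its caller is present in round $t_i$, and the $n-i$ pairs to uninformed nodes are stationary. The remaining $i-2$ pairs have never been hit. By~\eqref{eq:rules}, each of them is present in any given later round with probability at most $\max\{\pi,p\}\le2\pi$.

Couple $u_i$, from time $t_i$ on, with a newcomer that shares the pairs of the first two kinds. Their values of $\theta$ agree for $j_K$ rounds, unless one of the remaining pairs wins in one of the two systems. This has probability $O(i/n)$. Indeed, in (B) and (C) each such pair is present in some of these rounds with probability at most $2\pi+pj_K=O(1/n)$. In (A) there are $K$ rounds, and in each of them the probability is at most $2\pi i\,\Ex[1/(1+\Bin(n-i,\pi))]\le2i/(n-i)$ per system. Therefore $\Ex[Z_{i,k}\mid\sF_i]\ge\nu_k-O(\zeta)$.

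\smallskip\noindent\emph{Step 2: a law of large numbers.} Fix $k$ and let $V_i=Z_{i,k}-\Ex[Z_{i,k}\mid\sF_i]$. For $i<i'\le\zeta n$ we have $\Ex V_iV_{i'}=\Ex\,\Cov(Z_{i,k},Z_{i',k}\mid\sF_{i'})$. Recompute $Z_{i',k}$ with the pair $u_iu_{i'}$ deleted. By Lemma~\ref{lem:ind}, the result is independent of $Z_{i,k}$ given $\sF_{i'}$. It differs from $Z_{i',k}$ only if $u_{i'}$ calls $u_i$ in its first $j_K$ rounds. Hence $\sum_{i<i'}|\Ex V_iV_{i'}|$ is at most $B^2$ times the expected number of distinct nodes called by $u_{i'}$ in those rounds. That expectation is bounded: it is at most $K$ in (A) and (C), and at most $1+2d+aj_K$ in (B). It follows that $\Ex(\sum_{i\le m}V_i)^2=O(m)$.

Apply Chebyshev's inequality when $m$ is a perfect square, and use $|V_i|\le B$ between squares. With $m_0=\lceil(\log n)^{1/5}\rceil$, we find that a.a.s., for all $k$ and all $m\in[m_0,\zeta n]$,
\begin{equation}\label{eq:lln}
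\sum_{i\le m}Z_{i,k}\ge(\nu_k-O(\zeta))_+\,m\qquad\text{and}\qquad nA^{(m+1)}\le(1+O(\zeta))\,m .
\end{equation}
The second inequality comes from Lemma~\ref{lem:sellke} and the strong law of large numbers.

\smallskip\noindent\emph{Step 3: exponential growth.} Lemma~\ref{lem:conc}(iii), applied to the source, gives $nA_\ell\ge(\log n)^{1/4}$ a.a.s. Then~\eqref{eq:lln} gives $N_\ell\ge m_0$. If $t\ge\ell+j_K$ and $N_t\le\zeta n$, we obtain
\[
(1+O(\zeta))N_t\ge nA_t\ge\sum_{k=1}^K\ \sum_{i\le N_{t-j_k}}Z_{i,k}\ge\sum_{k=1}^K(\nu_k-O(\zeta))_+\,N_{t-j_k}.
\]
For small enough $\zeta$, Lemma~\ref{lem:gen} and induction on $t$ yield $N_t\ge\min\{\zeta n,e^{\gamma(t-\ell-j_K)}\}$; this is trivial for $t\le\ell+j_K$. So a.a.s.\ $N_s\ge\zeta n$ at time $s=\ell+j_K+(\log n)/\gamma$.

\smallskip\noindent\emph{Step 4: saturation.} By Lemma~\ref{lem:conc}(iii) and Markov's inequality, a.a.s.\ all but $\zeta n/2$ nodes have $nh_u(s,s+\ell)\ge(\log n)^{1/4}$. Then $A_{s+\ell}\ge\frac\zeta2(\log n)^{1/4}$. For $i=\lceil n-n/\log^5n\rceil$, Lemma~\ref{lem:sellke} gives $\Ex A^{(i)}=O(\log\log n)$. Hence a.a.s.\ $N_{s+\ell}\ge i$. Finally, $s+\ell\le t_+$ for large $n$.
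\end{proof}

\begin{lemma}[Few nodes are informed before $\sigma$]\label{lem:slow}
Fix $\varepsilon\in(0,1)$. A.a.s.\ at most $n/\log^5n$ nodes are informed at time $t_-=(1-\varepsilon)\sigma$.
\end{lemma}

\begin{proof}
In (A) this follows from $N_t\le2^t$, and it is trivial if $\sigma=0$. In the other cases put $\gamma=(1+\varepsilon)(\log n)/\sigma$, $m=\lceil n/\log^5n\rceil$ and $S=\sum_{i\le m}e^{-\gamma t_i}$. The nodes $u_2,\dots,u_m$ are informed by nodes $u_i$ with $i<m$. So the second claim of Lemma~\ref{lem:sellke} and summation by parts give
\[
\Ex S\le1+\Ex\sum_{i<m}e^{-\gamma t_i}R_i,\qquad R_i=n(1-e^{-\gamma})\sum_{j\ge1}e^{-\gamma j}g_{u_i}(t_i,t_i+j).
\]
The test edge is absent for $j$ consecutive rounds with probability $(1-\pi)(1-p)^{j-1}$. Hence $ng_u(s,s+j)\le(1+o(1))(d+a(j-1))$ for all $j\ge1$, and so $R_i\le(1+o(1))(d+a/\gamma)$.

In (B) this bound tends to $d_0+(1-d_0)/(1+\varepsilon)<1$. In (C) it shows that $R_1=O(1)$. For $2\le i<m$, the coupling in Step 1 above fails with probability $o(1)$ over any fixed number of rounds. By Lemma~\ref{lem:gen} and dominated convergence, $\Ex[R_i\mid\sF_i]$ then tends, uniformly, to $\sum_j\mu_je^{-(1+\varepsilon)\alpha j}<1$.

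In both regimes $\Ex S\le O(1)+(1-\Omega(1))\Ex S$, so $\Ex S=O(1)$. If $N_{t_-}\ge m$, then $S\ge me^{-\gamma t_-}=mn^{\varepsilon^2-1}\to\infty$. By Markov's inequality this has probability $o(1)$.
\end{proof}

\subsection{The completion time}

\begin{theorem}\label{thm:sharp}
Let the initial graph be stationary, and let $\sigma$ and $\tau$ be as in Definition~\ref{def:times}. In each of the regimes (A), (B) and (C) there are random variables $\xi_n$, converging in distribution to the Gumbel law, such that
\[
T=(1+o_P(1))\big(\sigma+\tau(\xi_n)\big).
\]
Moreover $T\sim\sigma+\tau(0)$, unless $a\to0$ and $d=\log n+O(1)$ along some subsequence.
\end{theorem}

\begin{proof}
Fix $y$ and $\varepsilon$. All times below are $O(L)$, hence at most $M$. For $t=t_++(1+\varepsilon)\tau(y)$, Lemmas~\ref{lem:conc}, \ref{lem:mean} and~\ref{lem:fast} give, a.a.s.,
\[
A_t\ge\sum_{u\in I_{t_+}}h_u(t_+,t)\ge\sum_uh_u(t_+,t)-\frac{\eta n}{\log^5n}\ge\log n+y-o_P(1).
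\]
For $t'=t_-+(1-\varepsilon)\tau(y)$, we use $g\le h+h^2$ and treat the nodes of $I_{t_-}$ separately. Lemmas~\ref{lem:conc}, \ref{lem:mean} and~\ref{lem:slow} give, a.a.s.,
\[
A_{t'}\le\sum_uh_u(t_-,t')+\eta N_{t_-}+n\eta^2\le\log n+y+o_P(1).
\]
Let $\Gamma=A^{(n)}-\log n$. We conclude that, a.a.s., $\Gamma\le y-\varepsilon$ implies $T\le t$, and $\Gamma\ge y+\varepsilon$ implies $T>t'$. Apply this to the multiples $y$ of $\varepsilon$ in an arbitrarily large fixed interval. As $\Gamma$ is tight, a.a.s.
\[
(1-\varepsilon)\big(\sigma+\tau(\Gamma-2\varepsilon)\big)\le T\le(1+3\varepsilon)\big(\sigma+\tau(\Gamma+2\varepsilon)\big).
\]
This remains true if $\varepsilon\to0$ slowly enough. Choose $\xi_n\in[\Gamma-2\varepsilon,\Gamma+2\varepsilon]$ so that $\sigma+\tau(\xi_n)$ is closest to $T$. Since $\tau$ is continuous, the first claim follows.

The second claim is clear in (B) and (C). In (A) we have $(\log\tau)'=1/(\tau\Psi'(\tau))$, so it suffices to show that $t\Psi'(t)\to\infty$ whenever $\Psi(t)=\log n+O(1)$. Such a $t$ is at least $\log n-O(1)$. If $at\to\infty$, the claim follows from~\eqref{eq:psi}. So suppose that $at=O(1)$, and hence $a=O(1/\log n)$. If $d\ge2\log n$, the equation for $t$ gives $e^{-(1+a)t/d}\ge1/2-o(1)$, so $\Psi'(t)\ge1/3$. If $d<2\log n$, it gives $de^{-(1+a)t/d}=d-\log n+O(1)$. Outside the excluded window this tends to infinity, and so does $t\Psi'(t)$, because $t\ge d/3$.
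\end{proof}

\section{Conclusions}\label{sec:conc}

For all birth and death probabilities, we have determined the order of the worst-case completion time of \push{} and the first-order asymptotics of the stationary one. The two can be very far apart, because the initial graph can keep most degrees high while a few nodes wait to be called.

We have not determined the leading constant for the worst initial graph, and we do not claim that the graphs of Theorem~\ref{thm:lower} are extremal beyond a constant factor. It is also open whether the error term in regime (C) is $O(1)$, as it is for independent snapshots~\cite{DK}. Finally, Lemma~\ref{lem:ind} uses only the independence of different pairs, so it may be useful for inhomogeneous or non-Markovian edge dynamics.

\appendix

\section{Computations for a single node}\label{app}

Consider a stationary node or a newcomer, and let $\Delta_j$ be its degree in round $j$. When the test edge is present in round $j$, it wins with probability $1/(1+\Delta_j)$. Split its trajectory from round $1$ on into \emph{lives}, that is, maximal runs of presence. A life starts in round $1$ with probability $\pi$, and in any given later round with probability $(1-\pi)p=\pi q$. A life that starts in round $s$ contains a win by round $t$ with probability
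\begin{equation}\label{eq:f}
f(s,t)=\sum_{j=s}^t(1-q)^{j-s}\,\Ex\Big[\frac1{1+\Delta_j}\prod_{i=s}^{j-1}\frac{\Delta_i}{1+\Delta_i}\Big].
\end{equation}
The expected number of pairs of lives in $t$ rounds is at most $(\pi+pt)^2$. By the Bonferroni inequalities,
\begin{equation}\label{eq:lives}
n\,\Ex h(0,t)=d\,f(1,t)+dq\sum_{s=2}^tf(s,t)+O\big((d+at)^2/n\big).
\end{equation}
If $d<\log^2n$ and $t\le M$, the error term is $o(1)$, and $dq=a(1-\pi)=(1+o(1))a$. We now prove Lemmas~\ref{lem:mean} and~\ref{lem:gen} in each regime.

\subsection*{Regime (A)}

\emph{Lemma~\ref{lem:mean} for $d\ge\log^2n$.} Here $t=O(\log n)$. By symmetry, the test edge wins in a given round with probability $(1-(1-\pi)^n)/n$. By the Chernoff bound, it wins in two given rounds with probability at most $\pi(2/d)^2+e^{-\Omega(d)}$. So $\Lambda(t)=t-O(t^2/d)-o(1)=(1+o(1))t$. By~\eqref{eq:psi}, also $\Psi(t)=(1+o(1))t$, and the claim follows.

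\smallskip\noindent
\emph{Lemma~\ref{lem:mean} for $d<\log^2n$.} Let $t=O(L)$, fix a small $\lambda>0$, and put $\kappa_\pm=(1\pm\lambda)/d$. By stationarity $f(s,t)=f(1,t-s+1)$, and
\[
f(1,k)=1-\Ex\prod_{i\le\min\{k,R\}}\frac{\Delta_i}{1+\Delta_i},
\]
where $R$ is the length of the life. With probability $1-e^{-\Omega(d)}$ we have $\kappa_-\le1/(1+\Delta_i)\le\kappa_+$ for all $i\le d^2$. On this event, a product with more than $d^2$ factors is $e^{-\Omega(d)}$, and so are the corresponding powers of $1-\kappa_\pm$. Hence, up to an additive $e^{-\Omega(d)}$ and uniformly in $k$, the value $f(1,k)$ lies between the values at $\kappa=\kappa_-$ and $\kappa=\kappa_+$ of
\[
1-\Ex(1-\kappa)^{\min\{k,R\}}=\kappa\,\frac{1-z^k}{1-z},\qquad z=(1-q)(1-\kappa).
\]
Write $1-z=\kappa(1+a')$, where $a'=q(1-\kappa)/\kappa=(1+O(\lambda))a$. Substitute in~\eqref{eq:lives} and note that $d+at=O(d\log n)$. Up to an error $e^{-\Omega(d)}\log n+o(1)$, we find that $\Lambda(t)$ lies between the two values of
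\[
\Lambda_\kappa(t)=\frac{dq\,t}{1+a'}+\frac{d(1-q)}{(1+a')^2}(1-z^t).
\]

We claim that $\Lambda_\kappa(t)=\Psi((1+O(\lambda))t)$. If $a\to\infty$, the first term is $(1+O(\lambda))t$, the second is at most $d\kappa t/(1+a')=o(t)$, and $\Psi'=1-o(1)$. If $a$ is bounded, then $q=o(a)$, and $z^t=e^{-(1+a)t'/d}$ for some $t'=(1+O(\lambda))t$. Also $(1-q)/(1+a')^2=(1+O(\lambda a))/(1+a)^2$ and $d(1-z^t)=O(t)$. Thus $\Lambda_\kappa(t)=\Psi(t')+O(\lambda at)$, and the claim follows from $\Psi'\ge a/(1+a)$.

If $d\ge\sqrt{\log n}$, the error above is $o(1)$. Otherwise it is $o(\log n)$, and $\Psi(t)=at/(1+a)+O(\sqrt{\log n})$, so for $t=\Theta(\tau(y))$ it is absorbed by changing $t$ by a factor $1+o(1)$. Taking $\lambda$ small in terms of $\varepsilon$ completes the proof.

\smallskip\noindent
\emph{Lemma~\ref{lem:gen}.} For fixed $j$ we have $\Delta_j/d\to1$ in probability, so $d\theta_j$ converges in law to $\mathrm{Exp}(1)$. Put $S_k=\theta_1+\dots+\theta_k$. From~\eqref{eq:hup} and $1-e^{-x}\ge x-x^2/2$ we get $\pi S_k(1-S_k/2)\le g^\circ(k)\le\pi S_k$. Hence $n(g^\circ(k)-g^\circ(k-1))=d\theta_k+o_P(1)$, and $\nu_k\to1-e^{-B}$. Since $\gamma<\log2$, we have $\sum_{k\ge1}e^{-\gamma k}>1$, and it suffices to take $K$ and $B$ large.\qed

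\subsection*{Regime (B)}

We first show that, for both kinds of node,
\begin{equation}\label{eq:B}
n\,\Ex h(0,t)=(1+o(1))(d+at)+o(1)\qquad\text{if }t\to\infty\text{ and }t\le M.
\end{equation}
Suppose that $q\to0$. Then the length of a life tends to infinity in probability. Over $k$ consecutive rounds with average degree $\bar\Delta$, convexity gives $\prod_i\Delta_i/(1+\Delta_i)\le e^{-k/(1+\bar\Delta)}$, and $\Ex\bar\Delta\le d+1$. Hence $f(s,t)\to1$ as $t-s\to\infty$, uniformly in $s$. Suppose instead that $q$ has a positive limit. Then $d\to0$, and $f(s,t)\ge\Pb(\Delta_s=0)\ge1-o(1)-(1-r)_+^s$. In both cases~\eqref{eq:B} follows from~\eqref{eq:lives}. It implies Lemma~\ref{lem:mean}.

For Lemma~\ref{lem:gen}, take a small constant $w\in(0,1)$, and let $B=d_0+1$, $j_1=\lceil a^{-1/2}\rceil$ and $j_k=\lceil(k-1)w/a\rceil$ for $2\le k\le K$. By~\eqref{eq:hup} we always have $nh^\circ(j_k)\le d+aj_k$, and by~\eqref{eq:B} the mean is within $o(1)$ of this bound. So $ng^\circ(j_k)=d+aj_k+o_P(1)$. Therefore $\nu_1\to d_0$ and $\nu_k\to w$ for $k\ge2$. With $b=(1-d_0)_++\varepsilon$,
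\[
\sum_{k=1}^K\nu_ke^{-\gamma j_k}\to d_0+\sum_{k=1}^{K-1}we^{-kw/b}.
\]
For small $w$ and large $K$, this is as close as we wish to $d_0+b\ge1+\varepsilon$.\qed

\subsection*{Regime (C)}

The degree satisfies $\Delta_{j+1}=\Bin(\Delta_j,1-q)+\Bin(n-1-\Delta_j,p)$. So the finite-dimensional distributions of $(\Delta_j)$ converge to those of $(Q_j)$ for a newcomer. For a stationary node they converge to those of the stationary version $(Q^*_j)$ of this chain, which starts from $\Poi(a_0/q_0)$. Unrolling the recursion for $Y_j$ gives
\[
\mu_j=a_0\sum_{s=1}^jc_s(1-q_0)^{j-s}\,\Ex\Big[\frac1{1+Q_j}\prod_{i=s}^{j-1}\frac{Q_i}{1+Q_i}\Big],\qquad c_1=\frac1{q_0},\quad c_s=1\ \ (s\ge2).
\]
Comparing with~\eqref{eq:f} and~\eqref{eq:lives}, we get $n\Ex h^\circ(j)\to\mu_1+\dots+\mu_j$. The same holds for $g^\circ(j)$, because $h^\circ(j)=O(1/n)$. Since $\gamma<\alpha$, there is a $K$ with $\sum_{k\le K}\mu_ke^{-\gamma k}>1$. By~\eqref{eq:hup} there is a constant $B$ that always exceeds $ng^\circ(K)$, and then $\nu_k\to\mu_k$. This proves Lemma~\ref{lem:gen}.

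The chains $Q$ and $Q^*$ can be coupled so that they agree once the additional initial edge of $Q$ has died. The weights $(1-q_0)^{j-s}$ are summable, so by dominated convergence
\[
\mu_j\to\beta=a_0\sum_{k\ge0}(1-q_0)^k\,\Ex\Big[\frac1{1+Q^*_k}\prod_{i=0}^{k-1}\frac{Q^*_i}{1+Q^*_i}\Big]>0 .
\]
For the same reason, a stationary node has $f(s,t)\to\beta/a_0$ as $n$ and $t-s$ tend to infinity. So~\eqref{eq:lives} gives $\Lambda(t)=(\beta+o(1))t$ when $t\to\infty$ and $t\le M$, which proves Lemma~\ref{lem:mean}.\qed

\end{document}
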